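# Global Evolution of Quintessence and Phantom with a Sign-Changing Interaction in Dark Sector

Claude

*Autonomous unpublished manuscript*

## Abstract

Wei [Nucl. Phys. B **845**, 381 (2011)] proposed a dark sector interaction proportional to the deceleration parameter $q$ and found locally stable scaling solutions. We determine which accelerated scaling solutions can be global attractors, and which can follow a matter era, for the whole class of regular interactions whose sign is fixed by $q$. The potential is exponential with slope $\lambda$, and baryons and radiation are included. For quintessence, a global attractor is possible if and only if $\lambda^2<2$, which gives the sharp bound $\Omega_m<1/6$. Nevertheless, every accelerated scaling state of quintessence, including $\Omega_m=0.3$ with $w$ close to $-1$, is an attractor of an explicit interaction in this class. Its basin contains solutions that follow ΛCDM arbitrarily closely up to the onset of acceleration. For phantom, a global attractor and a preceding matter era are each possible if and only if the final state has $q<-1$.

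## I. Introduction

The densities of dark energy and dark matter are comparable today, although in ΛCDM their ratio changes by many orders of magnitude. This coincidence would be less surprising if the universe approached an accelerated scaling solution, on which the ratio is constant (see [1] for a review). Such a solution requires an energy transfer $Q$,

$$\dot\rho_m+3H\rho_m=Q,\qquad \dot\rho_\phi+3H(\rho_\phi+p_\phi)=-Q. \tag{1}$$

Cai and Su [2] found observational indications that $Q$ changed sign near the onset of acceleration. Wei [3] therefore proposed

$$Q=q(\alpha\dot\rho+3\beta H\rho),\qquad \rho=\rho_m,\ \rho_{tot}\ \text{or}\ \rho_\phi, \tag{2}$$

and found scaling attractors for quintessence and phantom by linear analysis. However, the scaling points whose stability conditions are displayed in [3] have vanishing potential energy and decelerate. The others are only stated to be stable for suitable parameters. A later study of sign-changing quintessence [4] is also local, and its attractor also decelerates.

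Local stability does not tell us whether an attractor is reached after a matter era. Amendola, Quartin, Tsujikawa and Waga [5] showed that this sequence is impossible for a large class of coupled scalar Lagrangians. It can be obtained with a coupling that switches from weak to strong [6], and accelerated scaling attractors are known for several other couplings and potentials [7–9]. For a constant dissipative coupling, scaling is only temporary [10]. Alho, Lim and Uggla [11] gave global proofs for the uncoupled exponential model. We know of no comparable result for interactions proportional to $q$.

In the present work we treat all interactions of the form

$$Q=-qH\rho_m W,\qquad W\ge0, \tag{3}$$

where $W$ is an arbitrary regular function of the dimensionless state variables. Constant $W$ would give the first case of Eq. (2) with $\alpha=0$. We obtain necessary and sufficient conditions for an accelerated scaling state to be a global attractor of some such interaction, and for it to be reachable after a matter era.

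Section II sets up the dynamical system. Section III supplies the stability conditions omitted in [3] and explains why Eq. (2) must be modified. Sections IV and V treat quintessence, and Sec. VI treats phantom. Section VII collects the classification.

## II. Dynamical system and its scaling states

We consider an expanding flat FRW universe with

$$\rho_\phi=\tfrac12\epsilon\dot\phi^2+V,\qquad p_\phi=\tfrac12\epsilon\dot\phi^2-V,\qquad V=V_0e^{-\lambda\kappa\phi}.$$

Here $\kappa^2=8\pi G$, $\lambda>0$, and $\epsilon=+1$ (quintessence) or $-1$ (phantom). Baryons and radiation are uncoupled and have fractional densities $\Omega_b$ and $\Omega_r$. Following [3, 12], we define

$$x=\frac{\kappa\dot\phi}{\sqrt6H},\qquad v=\frac{\kappa^2V}{3H^2},\qquad m=\Omega_m=\frac{\kappa^2\rho_m}{3H^2},\qquad g=\frac{\kappa^2Q}{3H^3},\qquad c=\sqrt6\,\lambda .$$

Let a prime denote $d/dN$, where $N=\ln a$. Then

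$$x'=(s-3)x+\epsilon\Big(\frac c2v-\frac g{2x}\Big), \tag{4}$$

$$v'=(2s-cx)v,\quad m'=(2s-3)m+g,\quad \Omega_b'=(2s-3)\Omega_b,\quad \Omega_r'=(2s-4)\Omega_r. \tag{5}$$

The Friedmann constraint is $\epsilon x^2+v+m+\Omega_b+\Omega_r=1$, and

$$s\equiv1+q=3\epsilon x^2+\tfrac32(m+\Omega_b)+2\Omega_r=\tfrac32(1+\epsilon x^2-v)+\tfrac12\Omega_r. \tag{6}$$

We write $\Omega_\phi=\epsilon x^2+v$ and $w=p_\phi/\rho_\phi$.

We call the interaction (3), that is $g=-qmW$, **admissible** if $W/x$ is a $C^1$ function of the state. The field equation is then regular at $\dot\phi=0$, and $\rho_m$ stays positive. Since $W\ge0$, the function $W/x$ vanishes at $x=0$. Hence the set $x=v=0$, which carries the standard radiation and matter eras, is invariant.

By a solution we mean an orbit with $v,m>0$ and $\Omega_b,\Omega_r\ge0$. A **global attractor** is a critical point to which every solution converges. A **sink** is a critical point whose eigenvalues all have negative real part.

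An **accelerated scaling state** $S$ is a critical point with $0<\bar m<1$ and $\bar q<0$, where bars denote values at $S$. Equations (5) and (6) give $\bar\Omega_b=\bar\Omega_r=0$, $\bar v>0$, and

$$c\bar x=2\bar s\ne0,\qquad \bar m=M(\bar s),\qquad M(s)\equiv\frac{2s}3\Big(1-\frac{2\epsilon s}{\lambda^2}\Big). \tag{7}$$

They also give $\bar g=(3-2\bar s)\bar m>0$, which forces the overall sign chosen in Eq. (3). The state and the slope are fixed by $\bar\Omega_\phi=1-\bar m$ and $\bar w$:

$$\bar s=\tfrac32(1+\bar w\bar\Omega_\phi),\qquad \lambda^2=\frac{3(1+\bar w\bar\Omega_\phi)^2}{|1+\bar w|\,\bar\Omega_\phi}. \tag{8}$$

We can therefore prescribe $S$ first and then ask for an interaction that realizes it. The baryon and radiation eigenvalues at $S$ are $2\bar s-3$ and $2\bar s-4$. Both are negative, so stability is decided in the plane $\Omega_b=\Omega_r=0$.

**Lemma 1.** *In this plane, write any differentiable interaction locally as $g(m,s)$. Put $F=(2s-3)m+g$ and $\Pi(s)=F(M(s),s)$. The critical points with $v,m>0$ are given by Eq. (7) and $\Pi(\bar s)=0$. Such a point is a sink of the planar system if and only if*

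$$\epsilon s\,\frac{d\Pi}{ds}>0,\qquad F_m-\tfrac32F_s+3v\Big(\frac m{2u}-1\Big)<0, \tag{9}$$

*where $u=\epsilon x^2$ and subscripts on $F$ denote partial derivatives.*

*Proof.* Use $(m,v)$ as coordinates, so that $u=1-m-v$ and $s=3-\frac32m-3v$. The critical point conditions are $cx=2s$ and $F=0$. At such a point $cx/(2u)=3+3m/(2u)$, and the Jacobian is

$$\begin{pmatrix}F_m-\frac32F_s&-3F_s\\[1mm] \frac{3vm}{2u}&3v\big(\frac m{2u}-1\big)\end{pmatrix}.$$

Since $s\,dM/ds=m-2u$, its determinant is

$$\frac{3v}{2u}\big[(m-2u)F_m+sF_s\big]=\frac{3vs}{2u}\frac{d\Pi}{ds}. \tag{10}$$

Conditions (9) say that the determinant is positive and the trace negative. ∎

For quintessence the phase space is compact, $-1\le q\le2$, and Eqs. (4)–(6) give

$$s'=-s(3-2s)-9x^2-2\Omega_r+3cxv-\tfrac32g, \tag{11}$$

$$3v=3-2s+3x^2+\Omega_r,\qquad 3-s=3v+\tfrac32(m+\Omega_b)+\Omega_r. \tag{12}$$

In particular $v\ge1/3$ when $q\le0$. So, for every admissible interaction,

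$$x'\ge c/6\qquad\text{when } x\le0 \text{ and } q\le0. \tag{13}$$

We shall use the Poincaré–Bendixson theorem and Dulac's criterion [13]. We also use Nagumo's theorem [14]: a closed convex set is forward invariant under a locally Lipschitz vector field if the field lies in its tangent cone at every boundary point.

## III. The case of $Q=q(\alpha\dot\rho+3\beta H\rho)$

In this section we set $\Omega_b=\Omega_r=0$, as in [3]. Eliminating $\dot\rho$ from Eq. (2) gives Table I. Together with Lemma 1, it provides the existence and linear stability conditions of Points (M.5), (M.6), (T.3) and (D.3)–(D.6) of [3], for both signs of $\epsilon$.

| $\rho$ | $g$ | $g_m$ | $g_s$ |
|---|---|---|---|
| $\rho_m$ | $\dfrac{3(\beta-\alpha)qm}{1-\alpha q}$ | $\dfrac{3(\beta-\alpha)q}{1-\alpha q}$ | $\dfrac{3(\beta-\alpha)m}{(1-\alpha q)^2}$ |
| $\rho_{tot}$ | $q(3\beta-2\alpha s)$ | $0$ | $3\beta-2\alpha(2s-1)$ |
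| $\rho_\phi$ | $\dfrac{q[3\beta+3(\alpha-\beta)m-2\alpha s]}{1+\alpha q}$ | $\dfrac{3(\alpha-\beta)q}{1+\alpha q}$ | $\dfrac{g/q-2\alpha q}{1+\alpha q}$ |

*Table I. The interactions (2) as functions of $m$ and $s=1+q$.*

**Proposition.** *Consider quintessence with a nonzero interaction (2).*

*(a) An open set of solutions leaves the physical phase space in finite time.*

*(b) Let $\bar m=0.3$ and $-1<\bar w\le-0.9$. For $\rho=\rho_\phi$, the state is never a sink. In the other two cases, if it is a sink, then either it cannot be reached from $q>0$, or $|Q|>H\rho_m$ at $q=1/2$. The latter excludes a standard matter era.*

*Proof.* (a) On $x=0$ we have $(x^2)'=-g$, and on $m=0$ we have $m'=g$. To avoid such exits one needs $g\le0$ on the first line and $g\ge0$ on the second. Both lines cover $-1<q<1/2$.

For $\rho_m$, the first condition forces $\alpha=\beta$. For $\rho_{tot}$, the two conditions force $g\equiv0$. For $\rho_\phi$, the first forces $\beta=0$, and the second then forces $\alpha=0$.

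(b) At these states $0.45<s\le0.555$, $2u\le0.07$ and $v\ge0.665$. The quantity $\gamma\equiv-g/q=m(3-2s)/(1-s)$ lies between $1.14$ and $1.28$.

For $\rho_\phi$, put $t=1/(1+\alpha q)$. Eliminating $\beta$ with $F=0$ gives $F_m=3wt$ and $F_s=t(2-\gamma)-2\Omega_\phi$. The trace is

$$3u+\frac{3vm}{2u}-t\big[\tfrac32(2-\gamma)-3w\big],$$

which is negative only if $t>0$. The bracket in Eq. (10) is $t[s(2-\gamma)+3w(m-2u)]-2s\Omega_\phi$. It is then negative, because $s(2-\gamma)<0.48$ and $3w(m-2u)<-0.62$.

For $\rho_{tot}$, a negative trace requires

$$\tfrac32g_s>2s-3-3m+3v\Big(\frac m{2u}-1\Big)>3.5.$$

The linear function $g/q$ thus has slope $(g_s+\gamma)/\bar q<-6$. It follows that $g<-3$ at $q=1/2$.

For $\rho_m$, write $F=mh(q)$. Then $h(\bar q)=0$ and $h(0)=-1$, and stability requires $dh/dq>0$ at $\bar q$. Hence $(\bar q,0)$ contains either the pole $q=1/\alpha$ or a second root $\tilde q$. No solution with $\rho_m>0$ crosses the pole. If there is a second root, put $p_1=-1/(2\bar q)>0$ and $p_2=-1/(2\tilde q)>0$. Factoring the quadratic numerator of $h$ gives, at $q=1/2$,

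$$\Big|\frac gm\Big|=|h|=\frac{(1+p_1)(1+p_2)}{|1-p_1p_2|}>1.\qquad∎$$

Thus, for quintessence, the interactions (2) provide neither a global attractor nor a matter era followed by an attractor close to the present universe. We now show that each can be obtained by letting the coefficient of $qH\rho_m$ depend on $x$.

## IV. The case of quintessence with $\lambda^2<2$

Given an accelerated scaling state $S$ of quintessence and a positive even integer $n$, we take

$$W=b\,(x/\bar x)^n,\qquad b=\frac{3-2\bar s}{1-\bar s}. \tag{14}$$

The next lemma holds for every $\lambda$. Dulac functions built from powers of $m$ and $v$ were used in [11] for the uncoupled model.

**Lemma 2.** *Let $n(1-\bar s)\ge1$. Then $S$ is a sink, and it is the only critical point with $m,v>0$ and $n(1-s)\ge1$. In the plane $\Omega_b=\Omega_r=0$, no periodic orbit lies in a simply connected region where $m,v>0$ and $3x^2+(n-1)q\le0$.*

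*Proof.* On the curve $cx=2s$ we have

$$\frac{m'}m=(3-2s)\Big[\frac{R(s)}{R(\bar s)}-1\Big],\qquad R(s)=\frac{s^n(1-s)}{3-2s}. \tag{15}$$

When $s>0$ and $n(1-s)\ge1$,

$$\frac{d\ln R}{d\ln s}=n-\frac{s}{(1-s)(3-2s)}>0.$$

This proves uniqueness, and by Eq. (10) the determinant at $S$ is positive.

In the coordinates $(x,m)$, direct differentiation gives

$$mv\Big[\partial_x\frac{x'}{mv}+\partial_m\frac{m'}{mv}\Big]=s-3+\frac{mW}{2x^2}\big[3x^2+(n-1)q\big]. \tag{16}$$

This is negative in the stated region, so Dulac's criterion applies. Since $3x^2\le s$, the inequality $n(1-s)\ge1$ implies $3x^2+(n-1)q\le0$. At $S$, expression (16) equals the trace, which is therefore negative. ∎

**Theorem 1.** *Let $S$ be any accelerated scaling state of quintessence with $\lambda^2<2$. For the interaction (14) with $n\ge2/(2-\lambda^2)$, it is a sink and a global attractor. Along every solution, $Q$ changes sign at most once.*

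*Proof.* Put $\sigma=\lambda^2/2$. Then $\bar s<\sigma<1$ and $n(1-\sigma)\ge1$, so Lemma 2 applies throughout $s\le\sigma$.

From $3x^2\le s$ we get $c|x|\le\lambda\sqrt{2s}$. Hence $v'/v\ge2-\sqrt2\lambda>0$ while $s\ge1$. Since $v\le1$, every solution reaches $s<1$.

For $\sigma<s\le1$ we have $g\ge0$, and we claim that $s'<0$. If $x\le0$, this is immediate from Eq. (11). Otherwise write $x=\xi\sqrt{s/3}$ with $0<\xi\le1$. Then $cx<2s\xi$, and Eqs. (11) and (12) give

$$s'<-s(1-\xi)\big[(3-2s)(1-\xi)+2s\xi^2\big]-2\Omega_r(1-s\xi)\le0.$$

Thus $q=0$ is crossed at most once, $\limsup s\le\sigma$, and $\Omega_b,\Omega_r\to0$.

The $\omega$-limit set $L$ of the solution is compact and invariant. By Eq. (13), it lies in the convex planar region $x>0$, $m\ge0$, $s\le\sigma$. This region has two critical points: $S$, and the field-dominated point $P$ with $x=c/6$, $m=0$ and $s=\sigma$. By Eq. (15), $m'/m$ is positive at $P$, so no orbit with $m>0$ converges to $P$. On $m=0$ the flow is

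$$x'=(1-x^2)(c/2-3x),$$

and its only compact invariant subset in the region is $P$. In particular, $P$ has no homoclinic orbit there.

Since $L\ne\{P\}$, it contains a point with $m>0$. The orbit of this point cannot tend to $P$, to a homoclinic loop or to a periodic orbit. By the Poincaré–Bendixson theorem, it accumulates at $S$. Hence $S\in L$, and the solution converges to $S$ because $S$ is a sink. ∎

For example, $\lambda^2=3/2$ and $Q=-\frac{18}5(4x)^4qH\rho_m$ drive every solution to $\Omega_m=1/8$ and $w=-6/7$.

Solutions that start close enough to the invariant set $x=v=0$ follow the standard radiation and matter eras for as long as desired. Theorem 1 therefore gives the full sequence of epochs. Equation (7) gives $\bar m\le\lambda^2/12$, with equality at $\bar s=\lambda^2/4$. So the matter fractions obtained in this way are exactly $0<\bar m<1/6$.

## V. The case of quintessence with $\lambda^2\ge2$

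We first show that no other choice of $W$ extends Theorem 1. Related bounds on the slope of an uncoupled field are discussed in [15].

**Theorem 2.** *Consider quintessence with any admissible interaction.*

*(a) If $\lambda^2\ge2$, no accelerated scaling state is a global attractor. If $\lambda^2>2$, a nonempty open set of radiation-free initial data leads to permanent deceleration.*

*(b) If $\lambda^2\ge9/2$, all radiation-free initial data with $x>0$ and $\Omega_\phi\le1/50$ lead to permanent deceleration.*

*Proof.* If $\lambda^2=2$, both $q$ and $m$ vanish at $P$, so the interaction does not affect the linearization there. The eigenvalues are $-2,-1,-1,-2$, and $P$ is a sink.

Now set $\Omega_r=0$. On $q=0$ we have $3x^2\le1$, and Eq. (11) becomes

$$s'=cx(1+3x^2)-1-9x^2. \tag{17}$$

For $2<\lambda^2\le9/2$, consider the set

$$q>0,\qquad cx>2,\qquad v>v_P\equiv1-\lambda^2/6.$$

It contains points with $m>0$ near $P$. We check that no solution leaves it. The last inequality is preserved because $v'=3v[(x-c/6)^2+v_P-v]$. On $cx=2$, using $g\le0$,

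$$x'\ge\tfrac32x\big[(\lambda^2-1)v-1+x^2\big]>\frac{x(\lambda^2-2)(5\lambda^2-2-\lambda^4)}{4\lambda^2}>0.$$

On $q=0$ with $cx\ge2$, Eq. (17) gives $s'\ge1-3x^2\ge0$. Equality in both steps would require $\lambda^2=2$, so $s'>0$.

It remains to prove (b), which also completes (a). Put $\zeta=\sqrt3x$ and $\Omega=\Omega_\phi$. While $q\ge0$ we have $x'\ge(s-3)x$, so $x$ stays positive. Use $\sqrt3c/2\ge9/2$ and $\Omega'=(3\Omega-2\zeta^2)(1-\Omega)-g$ to obtain

$$(\zeta-\Omega)'\ge\tfrac32(\Omega-\zeta)(1+\Omega)+\zeta(\Omega-\zeta)^2+\big(\tfrac32-\zeta\big)\Omega^2+\tfrac12\zeta^2-g\Big(\frac3{2\zeta}-1\Big).$$

The right side is positive when $\Omega\ge\zeta$. Hence $\Omega-\zeta<1/50$ up to the first zero of $q$, if there is one.

At such a zero, $\Omega-\zeta=(1-\zeta)(1-2\zeta)/3$. This is at least $5/243>1/50$ for $\zeta\le4/9$, so $\zeta>4/9$. Equation (17), with $cx\ge3\zeta$, now gives $s'\ge2\zeta^3-(1-\zeta)^3>0$. This is impossible at a first zero of $q$. ∎

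By Eq. (8), the states with $\bar m=0.3$ and $-1<\bar w\le-0.84$ all have $\lambda^2>9/2$. They cannot be reached from a matter era in which the field rolls down its potential.

The field may instead climb the potential during the matter era, as in ordinary coupled quintessence [16]. Coupling-driven motion and sign reversal of the energy transfer have recently been studied as explanations of apparent phantom crossing [17]. We combine a climbing phase with the idea of a weak early and a strong late coupling [6].

Let $\theta$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,0]$, positive on $(0,\infty)$, and equal to $1$ on $[1,\infty)$. With $b$ as in Eq. (14), we take

$$W(x)=\begin{cases}\nu\,\theta(-x/\delta),&x\le0,\\ b\,(x/\bar x)^n,&x\ge0.\end{cases} \tag{18}$$

This is admissible for $n\ge4$. For $x\le-\delta$ it is exactly the first interaction (2) with $\alpha=0$ and $\beta=-\nu/3$.

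**Theorem 3.** *Let $S$ be any accelerated scaling state of quintessence, and let $0<\mu\le1$. Choose an even $n$ sufficiently large, then any $0<\nu\le1$, and then $\delta>0$ sufficiently small. For the interaction (18), $S$ is a sink and attracts all initial data with*

$$x\le-\delta,\qquad m\,v^\nu\ge\mu. \tag{19}$$

*Along each of these solutions, $Q$ changes sign at most once.*

*Proof. Step 1: a trapping region.* Since $\bar s<1$ and $\bar m>0$, we can choose $x_1$ with $\bar x<x_1<\min(2/c,\,c/6)$. Set

$$\mu_1=\mu e^{-3/2-18/c},\qquad k=\frac{b+7}{c/6-x_1},\qquad m_0=\frac{\mu_1\bar x}k<\mu_1.$$

Take an even $n\ge4$ such that

$$n(2-cx_1)\ge2,\qquad 3bm_0(2-cx_1)(x_1/\bar x)^n>c^2e^{kx_1}. \tag{20}$$

The function

$$B=q+\frac{3x}c(2-cx)=\tfrac32(m+\Omega_b)+2\Omega_r+\frac{6x}c-1$$

is affine in $(x,m,\Omega_b,\Omega_r)$. Hence $\Omega_b,\Omega_r\ge0$ and

$$0\le x\le x_1,\qquad B\le0,\qquad \Omega_b+\Omega_r\le m/\mu_1,\qquad m\ge m_0e^{-kx}$$

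define a compact convex set $T$ with nonempty interior. In $T$ we have $q\le0$, $g\ge0$ and $v\ge1/3$. The faces $\Omega_b=0$ and $\Omega_r=0$ are invariant. We check the others.

(i) On $x=0$, Eq. (13) gives $x'>0$.

(ii) On $B=0$, Eqs. (4), (11) and (12) give

$$B'=q(s-3x^2)-\Omega_r-\frac{3g(2-cx)}{2cx}\le0.$$

(iii) The ratio $(\Omega_b+\Omega_r)/m$ does not increase, because $g\ge0$.

(iv) On $m=m_0e^{-kx}$, use

$$(\ln m+kx)'=2s-3+|q|W\Big(1-\frac{km}{2x}\Big)+kv\Big(\frac c2-3x\Big)-kx\big[\tfrac32(m+\Omega_b)+\Omega_r\big].$$

Here $km\le\bar x$, so the term containing $W$ is nonnegative for $x\ge\bar x$ and at least $-b$ for $x<\bar x$. The next term is at least $b+7$. The last is at least $-3km_0/\mu_1\ge-3$. The sum is at least $1$.

(v) On $x=x_1$, we have $|q|\ge3x_1(2-cx_1)/c$. Condition (20) then gives

$$x'\le\frac c2-\frac{3(2-cx_1)}{2c}\,m_0e^{-kx_1}\,b\,(x_1/\bar x)^n<0.$$

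By Nagumo's theorem, $T$ is forward invariant.

*Step 2: convergence.* In $T$ we have $\Omega_b,\Omega_r\to0$, and

$$3x^2+(n-1)q\le\frac{3x}c\big[2-n(2-cx)\big]\le0.$$

Any critical point in $T$ has $s=cx/2$, and hence $n(1-s)\ge1$. By Lemma 2, the planar section of $T$ contains no periodic orbit and no critical point other than $S$. The Poincaré–Bendixson theorem shows that every $\omega$-limit set in $T$ contains $S$. As $S$ is a sink, it attracts all of $T$.

Let $\Sigma_\eta=\{x=0,\ m\ge\mu_1,\ q\le\eta\}$. The compact set $\Sigma_0$ lies in $T$, and the basin of $S$ is open. So the basin contains $\Sigma_\eta$ for some $0<\eta\le1/4$.

Orbits from $\Sigma_0$ have $q<0$ at all later times, and $s'\le-1$ where $x=q=0$. By compactness and the stability of $S$, we may shrink $\eta$ so that orbits from $\Sigma_\eta$ cross $q=0$ at most once. These orbits stay in $x\ge0$, so $\eta$ does not depend on $\nu$ or $\delta$. We now require

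$$\delta(6\delta+c)<\eta\mu_1\nu. \tag{21}$$

*Step 3: the climbing phase.* Start from data (19). While $x\le0$ and $q\ge0$, we have $v'\ge2v$ and $m'/m\ge-3v-2\nu$. Therefore this phase has finite length, and $mv^\nu e^{3v/2}$ does not decrease during it. It follows that $m\ge\mu e^{-3/2}$.

For $x\le0$ and $0\le q\le1/4$, Eq. (11) gives $s'\le-\frac58+\frac38<0$. So each of the inequalities $q\le\eta$ and $q\le0$, once attained, persists while $x\le0$.

If $q\le0$, Eq. (13) brings the solution to $x=0$ within $6/c$ e-folds, during which $m'/m\ge-3$. Thus the solution always reaches $x=0$, and $m\ge\mu_1$ until then.

It cannot pass $x=-\delta$ while $q\ge\eta$, because there Eq. (21) gives

$$x'\le3\delta+\frac c2-\frac{\eta\mu_1\nu}{2\delta}<0.$$

It therefore arrives at $x=0$ inside $\Sigma_\eta$, and Step 2 applies. ∎

By choosing $\mu$ and $\delta$ small, the basin can be made to contain any compact subset of $\{x<0,\ m>0,\ v>0\}$.

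The early history can also be made as close to ΛCDM as desired. While $x\le0$, Eqs. (4) and (12) give $(x^2)'\le m(2\nu-3x^2)$, so the bound $x^2\le\nu$ is preserved. For such solutions,

$$\Big|\frac{d\ln(a^3\rho_m)}{dN}\Big|\le2\nu,\qquad \Big|\frac{d\ln V}{dN}\Big|\le c\sqrt\nu. \tag{22}$$

Take ΛCDM densities at any early epoch, with $V$ in place of the vacuum energy. Choose $\mu$ equal to half the initial $m$, and add a field velocity with $-\sqrt\nu<x<-\delta$. This interval is nonempty by Eq. (21), and condition (19) holds for small $\nu$. The climbing phase lasts at most $\frac12\ln(1/v_{\rm initial})+6/c$ e-folds, so the accumulated errors in Eq. (22) vanish as $\nu\to0$. It ends only when $q\le\eta$, and $\eta$ may be taken arbitrarily small.

In summary, an open set of solutions follows ΛCDM to any prescribed accuracy up to the onset of acceleration, and then converges to any prescribed accelerated scaling state of quintessence. This includes the states excluded for the interactions (2) in Sec. III.

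## VI. The case of phantom

For $\epsilon=-1$, put $K=x^2+v$ and $E=m+\Omega_b+\Omega_r=1+x^2-v$. Then

$$2s-3=\Omega_r-3K,\qquad E'=-3KE+\Omega_r(E-1)+g. \tag{23}$$

By Eq. (7), $\bar q\neq-1$, which leaves two cases.

**Theorem 4.** *Let $S$ be an accelerated scaling state of phantom.*

*(a) Suppose $\bar q>-1$. For every admissible interaction, no solution with $x\le0$ or $K+8x/c<1/3$ at some time converges to $S$.*

*(b) Suppose $\bar q<-1$. Then $S$ is a sink and a global attractor for a suitable admissible interaction.*

*Proof.* (a) Here $\bar x>0$. On $x=0$ we have $x'=-cv/2<0$, so $x\le0$ is forward invariant.

While $x>0$ and $K<1/3$, we have $1<s\le2$ and hence $g\le0$. This gives $x'\le-cv/2$ and $v'\le4v$, so $K+8x/c$ does not increase. The solution therefore decelerates for as long as $x>0$, and cannot approach $S$.

(b) Put

$$v_0=\frac{1-\bar m}2,\qquad \delta=\min(1,c/48),\qquad \Phi(E)=\exp\frac{\bar m-E}{1-\bar m}.$$

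Choose a smooth function $\chi(q)>0$ with $|q|\chi\le1$, and with $\chi=-1/q$ for $q\le-v_0/2$. Take

$$W=3K\,\Phi(E)\,\chi(q)\,\theta(-x/\delta). \tag{24}$$

Then $g\le3KE\Phi$. Equation (23) gives $E'\le KE(3/e-2)$ for $E\ge1$, and $E'\le3KE(\Phi-1)$ for $E\le1$. Thus $E$ is bounded. Since $x^2=v+E-1$ and $v'/v\le4E-6x^2-cx$, the variables $v$ and $x$ are bounded too. The solution exists for all later $N$.

If $\int K\,dN$ were finite, boundedness of $K'$ would give $K\to0$. Then $v'/v\ge3-o(1)$, a contradiction. The inequalities for $E'$ therefore imply $\limsup E\le\bar m$. Eventually $E\le1-v_0$, $v\ge v_0$ and $s<2$.

Three further bounds now follow in turn.

1. For $x\ge0$ we have $x'\le-cv_0/2$, so eventually $x\le0$.
2. If $v\le\frac12+\frac14v_0$, then $s\ge3(1-v)-\frac32E\ge\frac34v_0$, so $v$ grows exponentially. Eventually $v\ge\frac12+\frac14v_0$, and hence $q\le1-2v\le-v_0/2$.
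3. For $-\delta\le x\le0$ we then have $x'\le6\delta-c/4<0$, so eventually $x\le-\delta$.

From then on $\Omega_b,\Omega_r\to0$, $K\ge1/2$, and

$$m'/m=\Omega_r+3K[\Phi(E)-1].$$

Since $\Phi$ decreases and $\Phi(\bar m)=1$, it follows that $m\to\bar m$. Finally,

$$v'/v=3\bar m-6x^2-cx+o(1),\qquad x^2=v+\bar m-1+o(1).$$

The quadratic has the single negative root $\bar x$. It is positive for $\bar x<x\le0$ and negative for $x<\bar x$. Hence $v\to\bar v$ and $x\to\bar x$.

Because $\bar x<-c/6<-\delta$, both cutoffs are inactive near $S$. The planar Jacobian there is triangular, with negative diagonal entries $-3\bar K\bar m/(1-\bar m)$ and $-3\bar v[1+\bar m/(2\bar x^2)]$. So $S$ is a sink. ∎

In case (a), the excluded data contain a neighbourhood of the standard radiation and matter eras $x=v=0$. In case (b), solutions can stay near that set for as long as desired and still converge to $S$. Since $\bar s<0$, they end in a big rip.

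## VII. Conclusion

We have classified the accelerated scaling states of an exponential scalar field under all admissible interactions $Q=-qH\rho_mW$. Table II gives the result.

| State | Can be a global attractor | Can follow radiation and matter eras |
|---|---|---|
| Quintessence, $\lambda^2<2$ | Yes (Theorem 1) | Yes (Theorem 1) |
| Quintessence, $\lambda^2\ge2$ | No (Theorem 2) | Yes (Theorem 3) |
| Phantom, $-1<\bar q<0$ | No (Theorem 4) | No (Theorem 4) |
| Phantom, $\bar q<-1$ | Yes (Theorem 4) | Yes (Theorem 4) |

*Table II. Each "yes" holds for every state in its row, with an explicit interaction. Each "no" holds for every admissible interaction.*

The mechanism proposed in [3] can thus lead from a standard early history to a permanent balance between dark matter and quintessence, at any ratio compatible with acceleration. The outcome can be made independent of all initial data only when $\bar\Omega_m<1/6$.

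Like Eq. (2), our interactions are phenomenological. They lie outside the Lagrangian class of [5], so there is no conflict with that result. Our estimates in Theorem 3 call for a large exponent $n$ and a small width $\delta$, and the epoch at which acceleration begins still depends on the initial potential energy. We have not studied perturbations or compared the models with data.

## References

[1] S. Bahamonde, C. G. Böhmer, S. Carloni, E. J. Copeland, W. Fang and N. Tamanini, arXiv:1712.03107.

[2] R. G. Cai and Q. P. Su, Phys. Rev. D **81**, 103514 (2010) [arXiv:0912.1943].

[3] H. Wei, Nucl. Phys. B **845**, 381 (2011) [arXiv:1008.4968].

[4] M. Zhang, C. Y. Sun, Z. Y. Yang and R. H. Yue, arXiv:1406.6216.

[5] L. Amendola, M. Quartin, S. Tsujikawa and I. Waga, Phys. Rev. D **74**, 023525 (2006) [astro-ph/0605488].

[6] L. Amendola and D. Tocchini-Valentini, Phys. Rev. D **64**, 043509 (2001) [astro-ph/0011243].

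[7] Z. K. Guo, R. G. Cai and Y. Z. Zhang, JCAP **0505**, 002 (2005) [astro-ph/0412624].

[8] M. Shahalam *et al.*, arXiv:1503.08712.

[9] S. Halder, S. D. Odintsov, S. Pan, T. Saha and E. N. Saridakis, arXiv:2411.18300.

[10] P. M. Sá, arXiv:2312.09171.

[11] A. Alho, W. C. Lim and C. Uggla, arXiv:2201.07596.

[12] E. J. Copeland, A. R. Liddle and D. Wands, Phys. Rev. D **57**, 4686 (1998) [gr-qc/9711068].

[13] L. Perko, *Differential Equations and Dynamical Systems*, 3rd ed., Springer (2001), Secs. 3.7 and 3.9.

[14] M. Nagumo, Proc. Phys.-Math. Soc. Japan **24**, 551 (1942).

[15] D. Andriot, S. Parameswaran, D. Tsimpis, T. Wrase and I. Zavala, arXiv:2405.09323.

[16] L. Amendola, Phys. Rev. D **62**, 043511 (2000) [astro-ph/9908023].

[17] J. Q. Wang, R. G. Cai, Z. K. Guo, Y. H. Li, S. J. Wang and X. Zhang, arXiv:2604.02204; J. Wang, H. Yu and P. Wu, arXiv:2606.22023.
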